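\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Hk}{\mathcal{H}_{[k]}}
\newcommand{\St}{\widetilde{S}}

\title{Segre classes and $k$-ampleness on general blow-ups\\ of $K3$ and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blow up any number of general points on a general primitively polarized $K3$ or
abelian surface, and assign arbitrary multiplicities to them. We give a
necessary and sufficient numerical condition for the resulting linear system to
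separate all subschemes of length $k$. We deduce the exact range of Voisin's
geometric vanishing of Segre classes of tautological bundles. For blown-up $K3$
surfaces in $\mathbf{P}^{3k-2}$, we also show that the top Segre number counts a
finite scheme of $k$-secant spaces.
\end{abstract}

{\bf Classification}. 14C20, 14N10 (primary), 14J28, 14K99 (secondary).

\section{Introduction}

Let $H$ be a line bundle on a smooth complex projective surface $\Sigma$, and let
$\Hk$ be the associated tautological bundle on the Hilbert scheme $\Sigma^{[k]}$.
As in \cite{voisin}, we call $H$ \emph{$k$-ample} if
$H^0(\Sigma,H)\to H^0(H_{|Z})$ is onto for every subscheme $Z$ of length $k$.
(Another name is $(k-1)$-very ample.) In that case the kernel of
$H^0(\Sigma,H)\otimes\cO\to\Hk$ is a vector bundle of rank $h^0(H)-k$. The Segre
classes, defined by $s(\Hk)=c(\Hk^*)^{-1}$, therefore satisfy
\begin{equation}\label{eqvan}
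s_i(\Hk)=0\ \text{ in }\ {\rm CH}^i(\Sigma^{[k]})\quad\text{for } i>h^0(H)-k.
\end{equation}

In this paper $(S,L)$ is either a $K3$ surface with a primitive polarization of
genus $g=n-1$, and then we put $\epsilon=0$, or an abelian surface with a
polarization of type $(1,n)$, and then $\epsilon=1$. In both cases $h^0(L)=n$.
Let $\tau:\St\to S$ be the blow-up of $r\geq0$ distinct points $x_1,\dots,x_r$,
with exceptional curves $E_j$. Given integers $l_j\geq1$, put
$$H=\tau^*L\Big(-\sum_jl_jE_j\Big),\qquad
\chi=\chi(H)=n-\sum_j\binom{l_j+1}{2},\qquad
\lambda=\epsilon+\sum_j\Big\lceil\frac{l_j}{2}\Big\rceil .$$
The word \emph{general} refers to a dense Zariski open set in the irreducible
moduli space of the data $(S,L,x_1,\dots,x_r)$.

The main geometric result of Voisin's paper \cite{voisin} is the following.

\begin{theo}[Voisin]\label{theovoisin}
Let $\St$ be a general $K3$ surface blown up at one general point. If $k\geq2$,
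$l_1\in\{k-1,k\}$ and $\chi=3k-1$, then $H$ is $k$-ample. Hence
$s_{2k}(\Hk)=0$.
\end{theo}

This led to the proof of Lehn's conjecture \cite{lehn}, \cite{voisin},
\cite{MOP}, which gives all top Segre numbers. These numbers do not tell us when
$H$ is $k$-ample. Our main result settles that question for any number of points
and any multiplicities.

\begin{theo}\label{theomain}
Let $(S,L,x_1,\dots,x_r)$ be general and let $k\geq1$. Then $H$ is $k$-ample if
and only if
$$k\leq l_j+1\ \text{ for all } j\qquad\text{and}\qquad
\chi\geq 2k+\min(k,\lambda).$$
\end{theo}

In particular, however large the multiplicities are, $H$ is base point free as
soon as $\chi\geq3$ and very ample as soon as $\chi\geq6$. The vanishing
(\ref{eqvan}) has content when $\chi<3k$, and we obtain its exact range.

\begin{theo}\label{theovan}
Let $(S,L,x_1,\dots,x_r)$ be general, let $k\geq1$, and assume that $\chi<3k$ and
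$k\leq l_j+1$ for all $j$. The following are equivalent:
\begin{enumerate}
\item[(i)] $H$ is $k$-ample;
\item[(ii)] $s_i(\Hk)=0$ in ${\rm CH}^i(\St^{[k]})$ for all $i>\chi-k$;
\item[(iii)] $\chi\geq2k+\lambda$.
\end{enumerate}
\end{theo}

For $K3$ surfaces with $r\geq1$, the cases in which these conditions hold are
thus
$$\begin{array}{ll}
r=1: & k-1\leq l_1\leq 2k-2,\quad 2k+\lceil l_1/2\rceil\leq\chi\leq 3k-1;\\[2pt]
r=2: & k\text{ odd},\quad l_1=l_2=k-1,\quad \chi=3k-1.
\end{array}$$
The first member of the second series is a $K3$ surface of genus $13$ projected
from two tangent planes. It is a surface of degree $16$ in $\mathbf{P}^7$ with no
trisecant line. For the value $\chi=3k-1$ of Theorem \ref{theovoisin}, we can
also say what happens when $k$-ampleness fails.

\begin{theo}\label{theocount}
Let $S$ be a $K3$ surface, with $(S,L,x_1,\dots,x_r)$ general. Assume that
$\chi=3k-1>0$ and $k\leq l_j+1$ for all $j$. Then the degeneracy scheme of
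$H^0(\St,H)\otimes\cO\to\Hk$ is finite, of length
$$\sum_{k_1+\dots+k_r=k}\ \prod_{j=1}^r\binom{l_j+1-k_j}{k_j}.$$
\end{theo}

Let us compare Theorem \ref{theomain} with earlier work. The case $r=0$ is known,
by \cite{knutsen} and \cite{voisin} for $K3$ surfaces and by \cite{BS} for abelian
surfaces. For one point on a $K3$ surface, Voisin's argument, which follows
Lazarsfeld \cite{laz}, works as long as $\chi\geq2k+l_1/2$: this is the
inequality that forces a certain rank $2$ sheaf to be non-simple. Oprea
\cite[Theorem 4.3]{oprea} proves $k$-ampleness and bigness of $\Hk$ under
hypotheses which imply the same inequality. These arguments apply to every $K3$
surface of Picard number one, whereas ours requires a general surface. In return
we get a bound which does not grow with the multiplicities, allows several
points, and is optimal. Very ampleness of blow-ups at simple general points was
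studied by Coppens \cite{coppens}. Along the way we prove that
$h^0(H)=\max(\chi,0)$. For $K3$ surfaces this is the primitive case of a
conjecture of De Volder and Laface \cite{DL}. To our knowledge this equality is
due to Zahariuc \cite{zahariuc}, and we claim no novelty for it. We prove nothing
about non-primitive polarizations.

To prove that our condition is sufficient, we let $S$ degenerate to a surface
ruled by lines and singular along an elliptic curve $D$. These degenerations and
their chains of lines were used to study nodal curves in \cite{chen}, \cite{CK},
\cite{KLM}. The limit line bundle is far from $k$-ample, so we follow instead the
limit of a linear relation supported on a finite subscheme of $S$. It is a
relation supported on a divisor of $D$. In Section \ref{seclimit} we bound the
degree of this divisor by exhibiting nonzero minors of catalecticant matrices.
Finding such minors from a coloring and a leading term is an idea borrowed from
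Sturmfels and Sullivant \cite{SS}. Section \ref{secgeo} concludes by
Riemann--Roch on $D$. Necessity is derived from Lehn's formula in Section
\ref{secproof}, and Theorem \ref{theocount} is proved in Section \ref{seccount}.

\section{Limits of linear relations}\label{seclimit}

Let $D$ be an elliptic curve and $L_D$ a line bundle of degree $n$ on $D$. Let
$\K$ be an algebraic closure of $\C((t))$, with valuation $v$. We use a flat
projective scheme $\cX$ over $\C[[t]]$ and a line bundle $\cL$ on it with the
following properties.
\begin{enumerate}
\item[(a)] $\cX$ is regular outside a finite set. Its geometric generic fiber
$(S,L)$ is a polarized surface over $\K$ of the type under consideration.
\item[(b)] The special fiber $X$ has normal crossings, with double curve $D$. Its
normalization is a union of $\mathbf{P}^1$-bundles, in which the preimage of $D$
is a bisection. The fibers, which we call \emph{lines}, have degree $1$ for $\cL$.
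\item[(c)] $\cL_{|D}=L_D$, and restriction identifies $H^0(\cX,\cL)/t$ with
$H^0(D,L_D)$.
\end{enumerate}

In the $K3$ case we assume for now that $g\geq3$. Embed $D$ in $\mathbf{P}^g$ by
$L_D$ and choose very general $\eta_1,\eta_2\in{\rm Pic}^2D$. The chords spanned
by the divisors in $|\eta_1|$ and in $|\eta_2|$ sweep out two smooth scrolls, and
$X$ is their union. By \cite{CLM} (see also \cite{chen}, \cite{CK}), $X$ is a
smooth point of the component of the Hilbert scheme containing the primitively
embedded $K3$ surfaces, and the total space over a general arc through this point
has only $16$ singular points. A general $K3$ surface is $k$-ample for $2k\leq n$
\cite[Section 2]{voisin}, and we choose the arc so that $(S,L)$ has this property.

In the abelian case, choose a non-torsion point $\eta\in{\rm Pic}^0D$. Mumford's
construction \cite{mumford}, \cite{HKW} gives a regular $\cX$ for which $X$ is a
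$\mathbf{P}^1$-bundle over $D$ with two disjoint sections glued by the
translation $\eta$. The sections of $\cL$ are spanned by the series
$\sum_{i\in\mathbb{Z}}t^{\binom i2}\zeta^i\theta(y+i\eta)$, where $\theta$ runs
over the theta functions in $H^0(D,L_D)$.

\medskip

Two lines pass through each point of $D$. Following them, we partition $X$ into
\emph{chains} of lines $\ell_i$, where $\ell_i$ meets $\ell_{i+1}$ at a point
$p_i\in D$. Since $\eta_1-\eta_2$, respectively $\eta$, is not torsion, all chains
are infinite. A chain is either \emph{two-sided}, indexed by $\mathbb{Z}$, or
\emph{one-sided}, indexed by $i\geq0$. The second type occurs only in the $K3$
case, for the finitely many chains in which a line $\ell_0$ is tangent to $D$ at
$p_0$.

The \emph{tube} $\T$ of a chain is the direct limit of the closed subschemes of
$\cX$ supported on finitely many of its lines. It is a locally noetherian formal
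scheme, flat over $\C[[t]]$, which near each point is the completion of $\cX$
along one or two lines. Its special fiber $\T_0=\{t=0\}$ is the union of formal
$\mathbf{P}^1$-bundles $Y_i\supset\ell_i$ over a formal disc. The components
$Y_i$ and $Y_{i+1}$ meet along the completion $D_i$ of $D$ at $p_i$. Each $D_i$
is a section of both, except that in a one-sided chain $D_0$ is a ramified
bisection of $Y_0$. Transporting a parameter along the rulings, we get a common
parameter $y$ on all the $D_i$. It is also a parameter on the base of each $Y_i$,
except for the component $Y_0$ just mentioned, where we may take the parameter to
be $y^2$.

\begin{lemm}\label{letube}
(i) Every sequence of integers is the sequence of degrees on the lines $\ell_i$
of a line bundle on $\T$, unique up to isomorphism.

(ii) If all degrees of $A$ are nonnegative, then $H^0(\T,A)/t=H^0(\T_0,A)$.

(iii) $H^0(\T,\cL)/t=\prod_iH^0(D_i,L_D)$.
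\end{lemm}

\begin{proof}
For (ii), consider the exact sequence
$$0\to A_{|\T_0}\to\prod_iA_{|Y_i}\to\prod_iA_{|D_i}\to0 .$$
We have $H^1(Y_i,A)=0$. A section of $A$ along a section of $Y_i$ extends to
$Y_i$. Starting from $Y_0$ and moving outwards, we see that the last map is onto
on global sections. So $H^1(\T_0,A)=0$, and sections on $\T_0$ lift successively
modulo all powers of $t$.

If all degrees are zero, a trivialization on $Y_0$ extends outwards to $\T_0$,
and then lifts to $\T$. This gives uniqueness in (i). For existence, take a
locally finite combination of divisors, each transverse to one line at a general
point. Finally, a section of $\cL$ on $Y_i$ is the same thing as a section on the
bisection of $Y_i$. Thus (iii) follows from (ii).
\end{proof}

The closure $\overline W$ in $\cX$ of a finite subscheme $W\subset S$ is finite
over $\C[[t]]$. We say that $W$ \emph{lies in} $\T$ if all its points specialize
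to the chain. Line bundles on $\T$ and their sections can then be restricted to
$W$. By a \emph{form on $W$} we mean a $\K$-linear form $\xi$ on $H^0(L_{|W})$. It
induces a map $H^0(\T,\cL)\to\K$ whose image is a finite $\C[[t]]$-module. Let
$v(\xi)\leq\infty$ be the least valuation in this image.

If $v(\xi)\geq0$, taking residue classes gives a linear form
$$\overline\xi:\ \prod_iH^0(D_i,L_D)\to\C ,$$
which is nonzero exactly when $v(\xi)=0$. This form is continuous. Indeed,
$H^0(\T,\cL)$ is an inverse limit of finite dimensional spaces, and the pull-back
of $\overline\xi$ to it depends only on the restriction to
$\overline W\cap\{t^N=0\}$ for $N$ large. It remains to recall that a continuous
surjection of linearly compact spaces is open. Hence there is a smallest effective
divisor
$$M(\xi)=\sum_im_ip_i$$
such that $\overline\xi$ factors through restriction to $M(\xi)$. The purpose of
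this section is to bound its degree.

\begin{lemm}\label{letwo}
Assume that $v(\xi)\geq0$ and that the pairing $(f,f')\mapsto\xi(ff')$ on
$H^0(\cO_W)\times H^0(L_{|W})$ has rank at most $\rho$. Then
$\deg M(\xi)\leq2\rho$. If the chain is two-sided, then more precisely
$$\sum_{i\ \rm even}m_i\leq\rho,\qquad \sum_{i\ \rm odd}m_i\leq\rho .$$
\end{lemm}

\begin{proof}
By Lemma \ref{letube} we can write $\cL=A\otimes B$ on $\T$, where $A$ has degree
$0$ on the even lines and $1$ on the odd ones. The pairing $\xi(ab)$ between
$H^0(\T,A)$ and $H^0(\T,B)$ takes integral values, and its minors of size
$\rho+1$ vanish. By Lemma \ref{letube}(ii), the pairing $\overline\xi(ab)$
between $H^0(\T_0,A)$ and $H^0(\T_0,B)$ has rank at most $\rho$.

A section of $A$ on $\T_0$ amounts to a function $f_i$ on the base of $Y_i$ for
each even $i$, and the same holds for $B$ with $i$ odd. In these terms the pairing
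is
$$\sum_i{\rm Res}_{y=0}\ \phi_if_if_{i+1}\,dy,$$
where $\phi_i\in\C((y))$ has a pole of order exactly $m_i$, and $\phi_i=0$ if
$m_i=0$. Let $\Phi$ be the bidiagonal matrix with entries $\phi_i$. When all the
$f_i$ range over $\C[[y]]$, the Smith normal form shows that the rank of the
pairing is at least the order of the pole of any minor of $\Phi$. A union of paths
has at most one perfect matching, so any product of pairwise non-consecutive
$\phi_i$ is a minor, up to sign. This proves the lemma for two-sided chains.

For a one-sided chain, $f_0$ ranges only over $\C[[y^2]]$. Let
$J'\subset J\subset J''$ be the spaces of linear forms on $H^0(\T_0,B)$ obtained
by letting $f_0$ range over $0$, $\C[[y^2]]$ and $\C[[y]]$ respectively, the other
even $f_i$ being arbitrary. The argument above gives
$\dim J'\geq\sum_{i\ \rm odd}m_i$ and $\dim J''\geq\sum_{i\ \rm even}m_i$. The
module $J''/J'$ is a quotient of $\C[[y]]$, in which $J/J'$ is spanned by the even
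powers of $y$. Therefore
$2\rho\geq2\dim J\geq\dim J'+\dim J''\geq\deg M(\xi)$.
\end{proof}

Call a tube \emph{regular} if its chain is two-sided and contains no singular
point of $\cX$. Such a tube has toric coordinates, constructed as follows. The
$Y_j$ are Cartier divisors, with ${\rm div}\,t=\sum Y_j$. We have
$Y_{j\pm1}\cdot\ell_j=1$ and $Y_j\cdot\ell_j=-2$. By Lemma \ref{letube}, $y$
lifts to a function on $\T$, and there are a meromorphic function $\zeta$ and a
section $e_0$ of $\cL$ with
$${\rm div}\,\zeta=\sum_j(1-j)Y_j,\qquad {\rm div}\,e_0=\sum_j\binom j2Y_j .$$
The section $e_i=t^{\binom i2}\zeta^ie_0$ has divisor $\sum_j\binom{j-i}{2}Y_j$. It
generates $L_D$ on $D_i$ and vanishes on all the other $D_{i'}$. Consequently
\begin{equation}\label{eqmi}
\overline\xi(e_iy^a)=0\ \text{ for } a\geq m_i,\qquad
\overline\xi(e_iy^{m_i-1})\neq0\ \text{ if } m_i>0 .
\end{equation}
The functions $t^i\zeta$, $t^{1-i}\zeta^{-1}$, $y$ are formal coordinates of $\cX$
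at $p_i$. The function $t^i\zeta$ restricts to a coordinate on $\ell_{i+1}$, and
together with $t$ and $y$ it gives coordinates along $\ell_{i+1}\setminus D$.

\begin{lemm}\label{lesep}
If $W$ lies in a regular tube, then every nonzero form $\xi$ on $W$ has
$v(\xi)<\infty$.
\end{lemm}

\begin{proof}
The value of $\zeta$ at a point of $W$ determines the point of the chain to which
it specializes. The part of $\overline W$ through a given point of the chain has
its algebra generated over $\C[[t]]$ by the coordinates listed above. It follows
that $\K[\zeta^{\pm1},y]\to H^0(\cO_W)$ is onto. So the sections $e_iy^a$ span
$H^0(L_{|W})$.
\end{proof}

The \emph{center} of a regular tube is the point $x\in S(\K)$ which specializes to
$p_0$ and is given by
$$\zeta=t^{1/4},\qquad y=0 .$$
The following estimate is the key to Theorem \ref{theomain}.

\begin{prop}\label{prothree}
Let $\tau$ be the blow-up of $S$ at the center $x$ of a regular tube $\T$, with
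exceptional curve $E$, and let $l\geq1$. Let $Z$ be a subscheme of length $k\geq0$
of the blow-up, whose image lies in $\T$. Define $W\subset S$ by
$\cI_W=\tau_*(\cI_Z(-lE))$. Then every form $\xi$ on $W$ with $v(\xi)\geq0$
satisfies
$$\deg M(\xi)\leq\binom{l+1}{2}+2k+\min\Big(k,\Big\lceil\frac l2\Big\rceil\Big).$$
\end{prop}

\begin{proof}
Trivialize $L$ by $e_0$. We regard $\xi$ as a form on the product of the completed
local rings of $S$ at the points of $W$. Let $\m$ be the ideal of $x$ in this
ring. If $\alpha,\beta\geq0$ and $\alpha+\beta=l$, then
\begin{equation}\label{eqrank}
\text{the pairing $\xi(ff')$ on $\m^\alpha\times\m^\beta$ has rank at most $k$.}
\end{equation}
Indeed, if $f\in\m^\alpha$ maps to zero in the $k$-dimensional space
$H^0(\cO_Z(-\alpha E))$, then $f\m^\beta\subset\cI_W$.

Taking $\alpha=\lfloor l/2\rfloor$, we can apply Lemma \ref{letwo} with
$\rho=k+\binom{\alpha+1}{2}+\binom{\beta+1}{2}$. As
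$2\rho=\binom{l+1}{2}+2k+\lceil l/2\rceil$, this gives one of the two bounds. It
remains to show that $\deg M(\xi)\leq\binom{l+1}{2}+3k$.

Put $\sigma=t^{-1/4}\zeta$, so that $\sigma-1$ and $y$ belong to $\m$. Enumerate
$\mathbb{Z}$ as $(i_0,i_1,i_2,\dots)=(0,1,-1,2,-2,\dots)$ and write
$\mu_b=m_{i_b}$. By the choice of the exponent $1/4$,
$$e_{i_b}=t^{\gamma_b}\sigma^{i_b}e_0,\qquad\text{where }\ \gamma_b=\frac{b(b+1)}{8}.$$
Consider the Laurent polynomials
$$N_b=\sigma^{-\lfloor b/2\rfloor}(\sigma-1)^b\in\m^b,\qquad b\geq0 .$$
They satisfy $N_{2\nu}N_b=N_{2\nu+b}$. Moreover $N_b$ is $\sigma^{i_b}$ plus an
integral combination of the $\sigma^{i_{b'}}$ with $b'<b$. Since $\gamma_b$ is
strictly increasing, the element
$$\xi_{b,a}:=t^{\gamma_b}\,\xi(N_by^a)\in\K$$
is integral, with residue class $\overline\xi(e_{i_b}y^a)$.

Fix $c\in\{0,1,2\}$. Form the square matrix $(\xi(ff'))$ of size
$\sum_{\nu\geq0}\mu_{3\nu+c}$, with rows and columns indexed by the functions
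$$f=N_{2\nu}\,y^a\quad(0\leq a<\mu_{3\nu+c}),\qquad
f'=N_{\nu'+c}\,y^{a'}\quad(0\leq a'<\mu_{3\nu'+c}).$$
We claim that it is invertible. The expression
$\gamma_{2\nu+\nu'+c}+(\nu-\nu')^2/4$ has no term in $\nu\nu'$, so it is the sum
of a function of $\nu$ and a function of $\nu'$. After multiplying rows and
columns by suitable powers of $t$, the entries therefore become
$$t^{(\nu-\nu')^2/4}\ \xi_{2\nu+\nu'+c,\,a+a'} .$$
The reduction of this matrix is block diagonal. By (\ref{eqmi}), each block
vanishes below its antidiagonal and has nonzero antidiagonal entries. This proves
the claim.

Now write $l-c=3h+h'$ with $0\leq h'\leq2$, and put
\begin{equation}\label{eqab}
\alpha=2h+h',\qquad\beta=h+c .
\end{equation}
These integers are nonnegative, with sum $l$. At most $\sum_\nu(\alpha-2\nu)_+$
rows have $f\notin\m^\alpha$, and at most $\sum_\nu(h-\nu)_+$ columns have
$f'\notin\m^\beta$. The numbers $\alpha-2\nu$ and $h-\nu$ are both nonnegative for
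$\nu\leq h$ and both nonpositive for $\nu>h$. Their sum is $l-c-3\nu$. So
(\ref{eqrank}) gives
\begin{equation}\label{eqcolor}
\sum_{\nu\geq0}\mu_{3\nu+c}\leq k+\sum_{\nu\geq0}(l-c-3\nu)_+ .
\end{equation}
Adding these inequalities for $c=0,1,2$, we get
$\deg M(\xi)\leq3k+\binom{l+1}{2}$.
\end{proof}

\section{Geometric vanishing}\label{secgeo}

We now prove that the condition of Theorem \ref{theomain} is sufficient.

\begin{prop}\label{prosuff}
Let $(S,L,x_1,\dots,x_r)$ be general.

(i) Let $k\geq0$ satisfy $\chi\geq2k+\min(k,\lambda)$ and $k\leq l_j+1$ for all
$j$. Then $H^1(\St,\cI_Z\otimes H)=0$ for every $Z\in\St^{[k]}$.

(ii) One has $h^0(\St,H)=\max(\chi,0)$.
\end{prop}

For a $K3$ surface of genus $2$, the system $|L|$ is pulled back from the plane by
a double cover, which is \'etale at the $x_j$. This gives (ii) and the case $k=0$
of (i). The only other case of (i) is $r=0$, $k=1$, which is also clear. We
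exclude genus $2$ from now on.

Since $\St^{[k]}$ is proper, the assertions are open conditions on the moduli
space. It is thus enough to check them at one $\K$-point. We take for $(S,L)$ the
generic fiber of $\cX$. Let $G\subset{\rm Pic}\,D$ be the subgroup generated by
$\eta_1,\eta_2$ in the $K3$ case, and by $\eta$ in the abelian case. Choose very
general points $q_1,\dots,q_r\in D$. They lie on distinct chains, with regular
tubes $\T^1,\dots,\T^r$, and
\begin{equation}\label{eqgen}
L_D^{\otimes2}\notin G+\mathbb{Z}q_1+\dots+\mathbb{Z}q_r .
\end{equation}
We call these chains and tubes \emph{marked}, and we take for $x_j$ the center of
$\T^j$.

Let $Z\subset\St$ have length $k$, with $k\leq l_j+1$ for all $j$. Define
$W\subset S$ by $\cI_W=\tau_*(\cI_Z(-\sum l_jE_j))$. The sheaf
$R^1\tau_*(\cI_Z(-\sum l_jE_j))$ vanishes. To see this near $E=E_j$, use the
sequence
$$0\to\cI_{Z'}(-(l+1)E)\to\cI_Z(-lE)\to\cO_E\big(l-\deg(Z\cap E)\big)\to0,$$
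where $l=l_j$ and $Z'$ is residual to $E$ in $Z$. The last term has degree at
least $-1$, and we iterate until $Z'$ is disjoint from $E$. Therefore
$$H^1(\St,\cI_Z\otimes H)=H^1(S,\cI_W\otimes L).$$
This group is nonzero exactly when there is a \emph{relation} on $W$, that is, a
nonzero form on $W$ which vanishes on $H^0(S,L)$.

Let $k_j$ be the length of the part of $Z$ lying over $\T^j$, and let
$k_0=k-\sum_{j\geq1}k_j$.

\begin{lemm}\label{lerel}
Assume that $n\geq2k$. A relation $\xi$ on $W$, suitably scaled, has a nonzero
reduction $\overline\xi$ which vanishes on $H^0(D,L_D)$. Its divisor $M$ satisfies
\begin{equation}\label{eqM}
n\leq\deg M\leq n-\chi+2k+\sum_{j=1}^r\min\Big(k_j,\Big\lceil\frac{l_j}2\Big\rceil\Big).
\end{equation}
The first inequality is strict if $k_0=0$. It is also strict if $S$ is a $K3$
surface and the second inequality is an equality.
\end{lemm}

\begin{proof}
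Decompose $W$ according to the tubes, and write $\xi=\sum\xi_\T$ accordingly. Each
nonzero $\xi_\T$ has $v(\xi_\T)<\infty$. For a regular tube this is Lemma
\ref{lesep}. If $\T$ is not regular, then $S$ is a $K3$ surface and the part of
$W$ in $\T$ has length at most $k$. As $L$ is $k$-ample, $\xi_\T$ is then already
nonzero on $H^0(\cX,\cL)$.

Scale $\xi$ so that $\min_\T v(\xi_\T)=0$. Put
$\overline\xi=\sum\overline{\xi_\T}$ and $M=\sum M(\xi_\T)$. Distinct chains are
disjoint, so $\overline\xi$ is a nonzero form on $H^0(M,L_D)$. By (c) it vanishes
on $H^0(D,L_D)$. Thus $H^1(D,L_D(-M))\neq0$, which means that either $\deg M>n$ or
$M\in|L_D|$. The upper bound in (\ref{eqM}) follows from Proposition
\ref{prothree} for the marked tubes and from Lemma \ref{letwo} for the others.

It remains to exclude $M\in|L_D|$ in the two cases stated. The points of $D$ on
the $j$-th marked chain have their classes in $G+\mathbb{Z}q_j$. So (\ref{eqgen})
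settles the case $k_0=0$.

In the $K3$ case, $p_{i-1}+p_i$ has class $\eta_1$ or $\eta_2$. Hence
$p_i\equiv(-1)^ip_0$ modulo $G$ along any chain. On a one-sided chain $2p_0\in G$,
so that $2M(\xi_\T)\in G$. If the upper bound in (\ref{eqM}) is attained, then on
each unmarked two-sided chain the two sums in Lemma \ref{letwo} are equal, so that
$M(\xi_\T)\in G$. It follows that $2M\in G+\sum\mathbb{Z}q_j$, and we conclude
again by (\ref{eqgen}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prosuff}]
(i) Suppose that there is a relation on $W$. The sum in (\ref{eqM}) is at most
$\min(k-k_0,\lambda-\epsilon)$. The hypothesis on $\chi$ then forces both
inequalities in (\ref{eqM}) to be equalities. By Lemma \ref{lerel}, $S$ is abelian
and $k_0>0$. But then the sum is at most $\min(k,\lambda)-1$, and (\ref{eqM})
gives $n\leq n-1$.

(ii) For $\chi\geq0$ this is the case $k=0$ of (i), since $H^2(\St,H)=0$. We must
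show that $H^0(\St,H)\neq0$ implies $\chi\geq0$. Take $Z=\emptyset$, so that $W$ is
a union of fat points $W_j$. By Lemma \ref{lesep}, the forms on $W_j$ with
$v\geq0$ make up a lattice. Their reductions thus form a vector space of dimension
$\binom{l_j+1}{2}$. The divisor $M_j$ of a general member of this space contains
the divisors of all members, and $\deg M_j\leq\binom{l_j+1}{2}$ by Proposition
\ref{prothree}. Hence equality holds, and the space is the whole dual of
$H^0(M_j,L_D)$.

A nonzero section of $L$ vanishing on $W$ can be scaled so that its reduction in
$H^0(D,L_D)$ is nonzero. This reduction vanishes on $\sum M_j$. Therefore
$n\geq\sum\binom{l_j+1}{2}$.
\end{proof}

\section{Proof of Theorems \ref{theomain} and \ref{theovan}}\label{secproof}

We return to complex surfaces. Lehn's formula, proved in \cite{voisin} and
\cite{MOP}, states that for any pair $(\Sigma,H)$
\begin{equation}\label{eqlehn}
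s(z):=\sum_kz^k\int_{\Sigma^{[k]}}s_{2k}(\Hk)
=\frac{(1-w)^a(1-2w)^b}{(1-6w+6w^2)^{\chi(H)}},
\end{equation}
where
$$z=\frac{w(1-w)(1-2w)^4}{(1-6w+6w^2)^3},\qquad a=HK_\Sigma-2K_\Sigma^2,\qquad
b=(H-K_\Sigma)^2+3\chi(\cO_\Sigma).$$
For our surfaces it takes a simple form. Introduce the polynomials
$$F_l(u)=\sum_{i=0}^{\lceil l/2\rceil}\binom{l+1-i}{i}u^i,\qquad
P(u)=(1+4u)^\epsilon\prod_{j=1}^rF_{l_j}(u).$$
The Fibonacci polynomial $F_l$ has the roots $-1/(4\cos^2\frac{i\pi}{l+2})$ for
$1\leq i\leq\lceil l/2\rceil$. So $P$ has degree $\lambda$, positive coefficients
and only real roots. For a line bundle $N$ on a surface, let
$N_{(k)}=c_1(\mathcal{N}_{[k]})-c_1(\cO_{[k]})$ be the induced divisor class on
the Hilbert scheme. We write $[u^k]$ for the coefficient of $u^k$.

\begin{lemm}\label{lenum}
Let $k\geq1$, with $k\leq l_j+1$ for all $j$, and put $\delta=3k-1-\chi$. Then
\begin{align}
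\int_{\St^{[k]}}s_{2k}(\Hk)&=[u^k]\,(1-2u)^\delta P(u),\label{eqtop}\\
\int_{\St^{[k]}}s_{2k-1}(\Hk)\,(\tau^*L)_{(k)}
&=L^2\cdot[u^{k-1}]\,(1-2u)^{\delta-1}P(u).\label{eqsub}
\end{align}
\end{lemm}

\begin{proof}
Put $u=w(1-w)/(1-2w)^2$. Then
$$1+4u=\frac1{(1-2w)^2},\qquad 1-2u=\frac{1-6w+6w^2}{(1-2w)^2},\qquad
z=\frac{u}{(1-2u)^3}.$$
On $\St$ we have $HK=\sum l_j$, $K^2=-r$ and $\chi(\cO)=2-2\epsilon$. So
(\ref{eqlehn}) becomes
$$s(z)=(1-2u)^{-\chi}(1+4u)^{\epsilon-1}\prod_j\frac{(1-w)^{l_j+2}}{(1-2w)^{l_j+1}} .$$
Binet's formula reads
$F_l(u)=\big((1-w)^{l+2}-(-w)^{l+2}\big)/(1-2w)^{l+1}$. Hence the $j$-th factor
of the product equals $F_{l_j}(u)$ modulo $u^{k+1}$. For any power series $f$,
changing variables in a residue gives
$$[z^k]\,f=[u^k]\,(1+4u)(1-2u)^{3k-1}f .$$
This proves (\ref{eqtop}).

By \cite[Theorem 4.1]{egl}, the coefficients of
$\sum_kz^k\int s(\Hk)\exp(N_{(k)})$ are universal polynomials in the Chern numbers
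of $(\Sigma,H,N)$. This series is multiplicative under disjoint unions, so its
logarithm is linear in the Chern numbers. Taking the part linear in $N$, we find
universal series $R=z+\cdots$ and $R'$ such that
$$\sum_kz^k\int_{\Sigma^{[k]}}s_{2k-1}(\Hk)\,N_{(k)}
=s(z)\big((HN)\,R+(K_\Sigma N)\,R'\big).$$
The series $R$ also appears in \cite{GK}, and it can be computed as follows. For
$k\geq2$, take a general $K3$ surface with $h^0(H)=3k-2$, and $N=H$. Then $H$ is
$k$-ample, so $s_{2k-1}(\Hk)=0$ by (\ref{eqvan}). This says that
$[u^k]\,(1-2u)R=0$ for all $k\geq2$, whence $R=u/(1-2u)$. Since
$K_{\St}\cdot\tau^*L=0$ and $H\cdot\tau^*L=L^2$, we obtain (\ref{eqsub}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{theovan}]
Proposition \ref{prosuff}(i) shows that (iii) implies (i). If (i) holds, then
$h^0(H)=\chi$ by Proposition \ref{prosuff}(ii), and (\ref{eqvan}) gives (ii).

Assume (ii). We have $\delta\geq0$, and (iii) is the inequality
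$\delta+\lambda<k$. If $\delta=0$, then (\ref{eqtop}) gives $[u^k]\,P=0$, so that
$\lambda<k$. If $\delta\geq1$, both $s_{2k}$ and $s_{2k-1}$ vanish. By Lemma
\ref{lenum}, the coefficients of $u^{k-1}$ and $u^k$ in
$$Q(u)=(1-2u)^{\delta-1}P(u)$$
are then zero. If $\deg Q\geq k-1$, it follows that $0$ is a multiple root of the
nonzero polynomial $Q^{(k-1)}$. For a polynomial with only real roots, Rolle's
theorem shows that a multiple root of the derivative is a root of the polynomial.
Applying this repeatedly, we get $Q(0)=0$, whereas $Q(0)=1$. Hence
$\delta-1+\lambda=\deg Q<k-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theomain}]
Sufficiency is Proposition \ref{prosuff}(i). Conversely, let $H$ be $k$-ample. As
$H$ has degree $l_j$ on $E_j\cong\mathbf{P}^1$, we have $k\leq l_j+1$. Then either
$\chi\geq3k$, or Theorem \ref{theovan} applies and gives $\chi\geq2k+\lambda$.
\end{proof}

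\begin{rema}{\rm
The top Segre number alone does not detect $k$-ampleness. For one point on a $K3$
surface with $k=12$, $l_1=54$ and $\chi=34$, formula (\ref{eqtop}) gives
$\binom{43}{12}-2\binom{44}{11}=0$, although $H$ is not $12$-ample.
}\end{rema}

\begin{rema}{\rm
For $\chi\geq3k$ the number (\ref{eqtop}) is positive. Thus, for general data,
$\Hk$ is globally generated and big if and only if $\chi\geq3k$ and $k\leq l_j+1$
for all $j$. This is the optimal form of \cite[Theorem 4.3]{oprea} for general
surfaces and points.
}\end{rema}

\section{Proof of Theorem \ref{theocount}}\label{seccount}

By Proposition \ref{prosuff}, $h^0(H)=3k-1$ and $H^1(\St,H)=0$. The degeneracy
scheme is therefore supported on
$$\Gamma=\{Z\in\St^{[k]}:\ H^1(\St,\cI_Z\otimes H)\neq0\},$$
and its expected codimension is $2k$. If $\Gamma$ is finite, the Porteous formula
shows that the length is $\int s_{2k}(\Hk)$. By (\ref{eqtop}) this is $[u^k]\,P$,
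the number stated in the theorem.

In genus $2$ we must have $k=r=l_1=1$, and $\Gamma$ is one point. In the other
cases, finiteness being an open condition, we may work with the surface over $\K$
and the points $x_j$ of Section \ref{secgeo}.

Let $Z\in\Gamma$, and let $\xi$ be a relation on the corresponding scheme $W$. The
upper bound in (\ref{eqM}) is at most $n+1-k_0$. If $k_0>0$, both inequalities in
(\ref{eqM}) are equalities, which Lemma \ref{lerel} excludes. So $k_0=0$, and the
same lemma gives $\deg M=n+1$. In view of Proposition \ref{prothree}, this forces
\begin{equation}\label{eqextreme}
\deg M(\xi_{\T^j})=\binom{l_j+1}{2}+3k_j\qquad\text{for all } j.
\end{equation}
We conclude in three steps.

\medskip

(1) \emph{The union of the sets $\tau(Z)$, $Z\in\Gamma$, is finite.} This union is
closed, and its points specialize to the marked chains because $k_0=0$. Suppose
that it contains a curve, and let $\mathcal{C}$ be the closure of this curve in
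$\cX$. Then $\mathcal{C}\cap X$ is a nonempty finite union of lines of the marked
chains. As $\cX$ is regular along these chains, $\mathcal{C}$ is a Cartier divisor.
If it contains a point $p_i$, it therefore cuts a curve through $p_i$ on each of
the two scrolls. So it contains both $\ell_i$ and $\ell_{i+1}$. It thus contains
an entire infinite chain, which is absurd.

\medskip

(2) \emph{Up to scalars, finitely many relations $\xi$ occur.} By (1), all the
schemes $W$ are contained in a single finite scheme $W^*$ lying in the marked
tubes. The relations form a constructible subset of the projective space of forms
on $W^*$. By Lemma \ref{lesep}, the forms with $v\geq0$ in each tube make up a
lattice, and $\xi\mapsto\overline\xi$ is the corresponding specialization map. An
infinite constructible set has uncountably many specializations. But there are
only countably many divisors $M$ supported on the marked chains. Each of them
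determines $\overline\xi$ up to a scalar, because $h^1(D,L_D(-M))=1$ when
$\deg M=n+1$.

\medskip

(3) \emph{The relation $\xi$ determines $Z$.} We work in one marked tube and drop
the index $j$. By (\ref{eqextreme}), the three inequalities (\ref{eqcolor}) are
equalities. So the pairing (\ref{eqrank}) has rank exactly the length of $Z$, for
each of the three pairs (\ref{eqab}). For these values of $\alpha$, the map
$$\m^\alpha\to H^0(\cO_Z(-\alpha E))$$
is therefore onto, and its kernel is the left kernel of the pairing.

The numbers $\beta=\lfloor(l-c)/3\rfloor+c$, for $c=0,1,2$, include two
consecutive integers. Hence the preceding statement holds for two consecutive
values $\alpha-1$ and $\alpha$. Surjectivity for $\alpha-1$ means that
$R^1\tau_*(\cI_Z(-(\alpha-1)E))=0$. By Castelnuovo--Mumford regularity relative to
$\tau$, with respect to $\cO(-E)$, the sheaf $\cI_Z(-\alpha E)$ is then generated
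by its direct image. This direct image is the left kernel of (\ref{eqrank}) for
$\alpha$, which depends only on $\xi$.

\medskip

By (2) and (3), $\Gamma$ is finite. \qed

\end{document}
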